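\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{coro}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CC}{\widehat{\mathbb{C}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\WBC}{\mathit{WBC}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Volume of Julia sets]{On the volume of Julia sets of attracting skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
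We prove that the Julia set of a holomorphic skew product near an attracting invariant fiber has zero volume if and only if the Julia set of the map on that fiber has zero area, and that the two maps have the same physical measures. The map on the fiber is any rational map of degree at least $2$, and the transverse multiplier is any number of modulus less than $1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In one complex variable, the area of the Julia set is understood for large classes of maps. It is zero for backward contracting rational maps with non-empty Fatou set~\cite{R}, for finitely renormalizable quadratic polynomials without indifferent cycles~\cite{Ly}, for quadratic Siegel polynomials of bounded type~\cite{Pe} and for the Feigenbaum polynomial~\cite{DS}. It is positive in the examples of~\cite{BC,AL}. The first two-dimensional systems to which one may hope to transfer this knowledge are skew products near an attracting invariant fiber. If the map on that fiber is hyperbolic, the transfer is made along an absolutely continuous stable lamination. In general no such lamination is available, and to our knowledge it has remained open whether a Julia set of zero area in the fiber can give rise to a Julia set of positive volume. We prove that it cannot.

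\begin{definition}
An {\em attracting skew product} is a self-map of $\D\times\CC$ of the form
$$f(z,w)=(g(z),R_z(w)),$$
where $g:\D\to\D$ is holomorphic and non-constant, $g(0)=0$, $|g'(0)|<1$, and $R_z$ is a holomorphic family of rational maps of degree $d\ge 2$.
\end{definition}

We write $R=R_0$ and $f^n(z,w)=(z_n,w_n)=(g^n(z),F^n_z(w))$. The Julia set $J(f)$ is the complement of the largest open set on which the iterates of $f$ are equicontinuous. Each attracting cycle of $R$ is also an attracting cycle of $f$. We call a point $(z,w)$ {\em free} if it lies in the basin of none of these cycles, and we let $K$ be the set of $w$ for which $(0,w)$ is free.

Most work on these maps concerns Fatou components, see~\cite{Li,PV,PS,J1,JS,Po}, and see~\cite{ABDPR,Y} for neutral fibers. The volume of $J(f)$ was studied by Ji~\cite{J2}. For polynomial fibers he showed that it is zero in two cases: when $R$ satisfies the Topological Collet--Eckmann condition and a weak regularity condition, and when $R$ has no parabolic cycle and the Lyapunov exponents at its critical values in $J(R)$ exist and are positive. His first step is to establish the following property for typical points.

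\begin{definition}
A point $(z,w)$ is {\em slow} if
$$\lim_{n\to\infty}\frac1n\log\dist(w_n,\Crit(R))=0.$$
\end{definition}

Ji and Shen~\cite{JS} obtained this property, without hyperbolicity assumptions, for the unicritical maps $(\lambda z,w^d+c(z))$. They also discuss several critical points under additional hypotheses. Their argument rests on the lower bound of~\cite{LPS} for the derivative along the orbit of the critical value. With several critical points that bound can fail, if only because one critical point may be mapped to another.

The following theorem is proved in \S\ref{sec:slow}.

\begin{theoalph}[Almost every free point is slow]\label{thm:slow}
Let $f$ be an attracting skew product. For $z=0$ and for almost every $z\in\D$, the following holds. For almost every $w$ such that $(z,w)$ is free, the point $(z,w)$ is slow and
$$\liminf_{n\to\infty}\frac1n\log|DF^n_z(w)|\ge 0.$$
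\end{theoalph}

Say that $(z,w)$ is {\em asymptotic} to $y\in\CC$ if $\dist(w_n,R^n(y))$ tends to zero exponentially fast. For $Y\subset K$, let $W_z(Y)$ be the set of $w$ such that $(z,w)$ is asymptotic to a point of $Y$. In \S\ref{sec:ac} we deduce our main result.

\begin{theoalph}[Absolute continuity]\label{thm:ac}
Let $f$ be an attracting skew product.
\begin{enumerate}
\item A point $(z,w)$ is free if and only if $w\in W_z(K)$.
\item There is a set of full measure in $\D$ such that for each $z$ in this set and each $Y\subset K$ with $R^{-1}(Y)=Y$,
$$\area(W_z(Y))=0\quad\Longleftrightarrow\quad\area(Y)=0.$$
\end{enumerate}
\end{theoalph}

Recall that the basin of a probability measure consists of the points whose empirical measures converge to it, and that the measure is {\em physical} if its basin has positive Lebesgue measure.

\begin{coro}\label{cor:main}
Let $f$ be an attracting skew product.
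\begin{enumerate}
\item For almost every $z$, the set $\{w:(z,w)\in J(f)\}$ agrees with $W_z(J(R))$ up to a set of zero area. In particular, $J(f)$ has zero volume if and only if $J(R)$ has zero area.
\item The physical measures of $f$ are the measures $\delta_0\times\nu$, where $\nu$ is a physical measure of $R$. If their basins cover almost all of $\CC$ for $R$, then they cover almost all of $\D\times\CC$ for $f$.
\end{enumerate}
\end{coro}

Thus each of the one-dimensional results quoted above has a counterpart for all attracting skew products with that fiber. The words ``almost every $z$'' cannot be dropped: Peters and Vivas~\cite{PV} found maps for which $J(R)$ has zero area but $J(f)$ contains a vertical disk.

Our use of the Schwarz lemma follows the work of Li and Shen~\cite{LS}. They showed that derivative bounds along critical orbits can be exchanged for Rivera-Letelier's backward contraction property~\cite{R}, which restricts the pull-backs of small disks around critical points. In the reverse direction, the derivative bounds are recovered from the Schwarz lemma. We work with a very weak form of backward contraction, one that holds on the invariant fiber for every $R$. Its failure on another fiber forces one holomorphic function of $z$ to be abnormally small, and potential theory shows that this is rare. No transversality is needed. The weak property then bounds the degrees of pull-backs, which gives slowness, and the Schwarz lemma gives the derivative bound. The idea of discarding a null set of fibers is taken from~\cite{PS,J2,JS}.

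The one-dimensional input is the following estimate, proved in Appendix~\ref{sec:pullback}. Its proof uses Przytycki's lemma~\cite{P} and a variant of the telescoping argument of~\cite{LPS}.

\begin{proposition}[Exponentially small disks]\label{prop:pullback}
Let $R$ be a rational map of degree $d\ge2$, and let $X$ be a compact set containing no attracting periodic point of $R$. For each $\gamma>0$ there exist $\gamma'>0$, $\tau>1$ and $m_0$ with the following property. If $m\ge m_0$, $n\le m$ and $x_0,\dots,x_n$ is an orbit of $R$ in $X$, then there are radii $r_0,\dots,r_n\in(0,e^{-\gamma' m}]$ such that $r_n=e^{-\gamma m}$ and
$$\Comp_{x_k}R^{-1}\big(B(x_{k+1},\tau r_{k+1})\big)\subset B(x_k,r_k),\qquad 0\le k<n.$$
\end{proposition}

Appendix~\ref{sec:plane} applies Corollary~\ref{cor:main} to endomorphisms of $\mathbb{P}^2$.

\medskip
\noindent{\bf Terminology and notation.}
Distances, disks $B(x,r)$, areas and norms of derivatives on $\CC$ refer to the metric $|dw|/(1+|w|^2)$. Disks in the $z$-plane are Euclidean and are written $D(z,\rho)$. A {\em rotation} is a M\"obius isometry of $\CC$. The component of a set $E$ containing $x$ is denoted by $\Comp_xE$. Attracting cycles include superattracting ones.

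If $X$ is as in Proposition~\ref{prop:pullback}, then there is $r_X>0$ such that
\begin{equation}\label{eq:notrap}
\overline{R^p(B(x,r))}\not\subset B(x,r)\qquad\text{for all }x\in X,\ 0<r\le r_X,\ p\ge1.
\end{equation}
Indeed, a disk mapped compactly into itself contains an attracting periodic point, and $R$ has only finitely many of those.

\section{Backward contraction implies slow approach}\label{sec:slow}

In this section we prove Theorem~\ref{thm:slow}.

\subsection{Preparation}
Our statements concern only the tails of orbits, and images and preimages of null sets under $g$ and $F_z^n$ are null. So we may shrink and rescale the base disk. We may also substitute $z=s^k$, since $g$ lifts near $0$. Using the theorems of Puiseux and Koenigs, and a rotation of $\CC$, we arrange the following.
\begin{itemize}
\item The family $R_z$ is defined near $\overline\D$. The critical points of $R_z$, with multiplicity, are bounded holomorphic functions $c_1(z),\dots,c_q(z)$, where $q=2d-2$.
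\item Either $g(z)=\lambda z$ with $0<|\lambda|<1$, or $|g(z)|\le|z|^2/2$. We put $\Lambda=-\log|\lambda|$ in the first case and $\Lambda=\log2$ in the second, so that $|z_n|\le e^{-\Lambda n}$.
\item There is an open neighborhood $N$ of the attracting cycles of $R$, empty if there are none, such that $R_z(\overline N)\subset N$ for all $z\in\D$, no point of $\D\times N$ is free, and $\partial N\cap\Crit(R)=\emptyset$.
\end{itemize}
Let $X=\CC\setminus N$ and $\cA=\{a:c_a(0)\in X\}$. For $a\in\cA$, the point $c_a(0)$ is interior to $X$. If $w_m\in X$, then $w_k\in X$ for all $k\le m$, and $(z,w)$ is free exactly when $w_k\in X$ for all $k$.

Fix $L\ge2$ such that each $R_z$ and each $c_a:\D\to\C$ is $L$-Lipschitz, and
\begin{equation}\label{eq:lip}
\dist(F^k_z(w),R^k(w'))\le L^k\big(\dist(w,w')+|z|\big)
\end{equation}
for all $k$, $z$, $w$, $w'$.

A sequence $(x_k)_{n\le k\le m}$, where $m$ may be infinite, is a {\em $\gamma$-pseudo-orbit} if $\dist(R(x_k),x_{k+1})\le e^{-\gamma k}$ for $n\le k<m$. By~\eqref{eq:lip}, there is $n$ such that $(w_k)_{k\ge n}$ is a $\Lambda/2$-pseudo-orbit for every $(z,w)$.

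\begin{lemma}\label{lem:pseudo}
For each $\gamma>0$ there exist $\gamma'>0$ and $n_0$ such that the following hold whenever $n_0\le n\le m$.
\begin{enumerate}
\item[(i)] For each $\gamma$-pseudo-orbit $(x_k)_{n\le k\le m}$ in $X$ there is an orbit $(y_k)$ of $R$ in $X$ with $\dist(x_k,y_k)\le e^{-\gamma'k}$. If $m<\infty$, we can take $y_m=x_m$.
\item[(ii)] Let $m<\infty$, let $Z$ be a connected space, and let $\psi_n,\dots,\psi_m:Z\to\CC$ be continuous. Suppose that $(\psi_k(t))_k$ is a $\gamma$-pseudo-orbit for every $t\in Z$, and lies in $X$ for some $t=t_0$. If $\diam\psi_m(Z)\le e^{-\gamma m}$, then $\diam\psi_k(Z)\le e^{-\gamma'k}$ for $n\le k\le m$.
\item[(iii)] For each orbit $(y_k)_{n\le k\le m}$ of $R$ in $X$ and each $z\in\D$, there is a point $x$ with $\dist(F^{k-n}_{z_n}(x),y_k)\le e^{-\gamma'k}$ for all $k$. If $m<\infty$, we can take $F^{m-n}_{z_n}(x)=y_m$.
\end{enumerate}
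\end{lemma}

\begin{proof}
Throughout, $n_0$ is taken as large as needed. We find an exponent for each part and let $\gamma'$ be the smallest.

(i) We construct orbits $y^{j}=(y^j_k)_{n\le k\le j}$ with $y^j_j=x_j$, by induction on $j$. They lie in $X$ because $R(N)\subset N$. There is $c>0$ such that $R(B(x,r))\supset B(R(x),cr^d)$ for all $x$ and all $r\le1$. Hence $x_{j+1}$ has a preimage in $B(x_j,e^{-\gamma j/(2d)})$. Apply Proposition~\ref{prop:pullback} to $y^j$, with $\gamma/(2d)$ and $j$ in place of $\gamma$ and $m$. It provides a backward orbit of this preimage within $e^{-\gamma_0j}$ of $y^j$, where $\gamma_0>0$ depends only on $\gamma$. This defines $y^{j+1}$. For finite $m$ we get
$$\dist(y^m_k,x_k)\le\sum_{j\ge k}e^{-\gamma_0j}\le e^{-\gamma_0k/2}.$$
For $m=\infty$ we take the limit of the $y^j$.

For the other two parts we need a remark. Given $\beta>0$, there are $\beta'>0$ and $\tau>1$ such that each finite orbit $(y_k)_{n\le k\le m}$ in $X$ has radii $r_k\in[e^{-\beta k},e^{-\beta'k}]$ with
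\begin{equation}\label{eq:radii}
Q_k:=\Comp_{y_k}R^{-1}\big(B(y_{k+1},\tau r_{k+1})\big)\subset B(y_k,r_k).
\end{equation}
To see this, let $r^j_k$ be the radii that Proposition~\ref{prop:pullback} gives for $y_n,\dots,y_j$, with $\beta$ and $j$ in place of $\gamma$ and $m$. Then $r_k=\max_{k\le j\le m}r^j_k$ will do.

(ii) By (i), there is an orbit $(y_k)$ in $X$ within $e^{-\gamma_1k}$ of $(\psi_k(t_0))$, with $y_m=\psi_m(t_0)$. We may assume $\gamma_1\le\gamma$. Take radii as above with $\beta=\gamma_1/2$. Then $\psi_m(Z)\subset B(y_m,r_m)$. Suppose that $\psi_{k+1}(Z)\subset B(y_{k+1},r_{k+1})$. The union of $\psi_k(Z)$ and the closed disk of radius $e^{-\gamma_1k}$ about $y_k$ is connected. Since $e^{-\gamma k}<(\tau-1)r_{k+1}$ and $Le^{-\gamma_1k}<r_{k+1}$, the map $R$ sends this union into $B(y_{k+1},\tau r_{k+1})$. So $\psi_k(Z)\subset Q_k\subset B(y_k,r_k)$, and (ii) follows by downward induction.

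(iii) Let $m<\infty$ and take radii with $\beta=\Lambda/2$. The uniform distance between $R_{z_k}$ and $R$ is less than $\min(1,\tau-1)\,r_{k+1}$. So the disk $B(y_{k+1},r_{k+1})$ contains $R_{z_k}(y_k)$ and does not meet $R_{z_k}(\partial Q_k)$. It is therefore contained in $R_{z_k}(Q_k)$. Pulling back $y_m$ step by step gives $x$. For $m=\infty$ we take a limit point.
\end{proof}

A {\em chain} over $z$ ending at time $m$ is a sequence $(V_k)_{n\le k\le m}$ in which $V_m$ is a disk and $V_k$ is a component of $R_{z_k}^{-1}(V_{k+1})$.

\begin{lemma}\label{lem:chain}
For each $\eps>0$ there are a rational number $\eps'\in(0,\Lambda/2)$ and $n_0$ with the following property. Let $(V_k)$ be a chain over any $z\in\D$ with $V_m=B(x,r)$, $x\in X$ and $r\le2e^{-\eps m}$. Then for $k\ge n_0$, the set $V_k$ is simply connected, meets $X$, and has diameter at most $e^{-\eps'k}$.
\end{lemma}

\begin{proof}
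The set $V_k$ contains a preimage of $x$, whose orbit lies in $X$ up to time $m$. So the bound on the diameter follows from Lemma~\ref{lem:pseudo}(ii), with $Z=V_k$ and $\psi_j=F^{j-k}_{z_k}$. As all these sets are small, the maximum principle shows that $V_k$ is simply connected if $V_{k+1}$ is.
\end{proof}

The next two lemmas are standard; for the first compare~\cite{PR} and~\cite[\S2.1]{LS}.

\begin{lemma}\label{lem:blaschke}
Let $V\subset\CC$ be a simply connected domain with $\diam V\le1/2$, and let $G:V\to B(x,r)$, $r\le 1/2$, be a proper holomorphic map of degree at most $M$.
\begin{enumerate}
\item[(i)] If $W\subset V$ is connected and $G(W)\subset\overline{B(x,r/2)}$, then $V\supset B(w,\kappa\diam W)$ for all $w\in W$, where $\kappa>0$ depends only on $M$.
\item[(ii)] If $t^{1/M}\le1/2$, then $\area(G^{-1}(B(x,tr)))\le CMt^{2/M}\area(V)$, where $C$ is an absolute constant.
\end{enumerate}
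\end{lemma}

\begin{proof}
Identify both domains with $\D$, sending $x$ to $0$. Then $B(x,tr)$ lies in $\{|\zeta|\le t\}$, and $G$ is a Blaschke product. Where $|G|\le t$, one of its factors has modulus at most $t^{1/M}$. So $\{|G|\le t\}$ is covered by $M$ pseudo-hyperbolic disks of radius $t^{1/M}$. In case (i), this bounds the hyperbolic diameter of $W$ in $V$ in terms of $M$. Both assertions now follow from the Koebe theorem.
\end{proof}

\begin{lemma}\label{lem:twoconst}
Let $\Phi$ be holomorphic on $\{|\zeta|<S\}$, where $S>4$, with $|\Phi|\le1$. Suppose that $|\Phi|\le\delta<1$ on a compact set $E\subset\overline\D$ of Euclidean area at least $\pi\alpha^2>0$. Then $|\Phi|\le\delta^\omega$ on $\overline\D$, where
$$\omega=\frac{\log(S/4)}{\log(4S/\alpha)}.$$
\end{lemma}

\begin{proof}
Let $v(\zeta)$ be the mean over $t\in E$ of the Green function
$$\log\frac{|S^2-\zeta\bar t|}{S|\zeta-t|}.$$
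It is continuous, harmonic off $E$, and zero for $|\zeta|=S$. The mean of $-\log|\zeta-t|$ over $E$ is at most $\frac12-\log\alpha$, so $v\le\log(4S/\alpha)$ everywhere. Also $v\ge\log(S/4)$ on $\overline\D$. The maximum principle on the complement of $E$ gives $\log|\Phi|\le v\log\delta/\log(4S/\alpha)$.
\end{proof}

\subsection{Backward contraction on almost every fiber}

\begin{definition}
We say that $f$ is {\em weakly backward contracting over $z$}, and write $z\in\WBC$, if the following holds for each rational $\gamma>0$ and each integer $A\ge2$. For all sufficiently large $m$, all $a\in\cA$ and all integers $m/A\le i<j\le m$,
\begin{equation}\label{eq:wbc}
F^{j-i}_{z_i}\big(B(c_a(z_i),e^{-2\gamma m})\big)\not\subset B(c_a(z_j),e^{-3\gamma m}).
\end{equation}
\end{definition}

In other words, no pull-back of the smaller critical disk contains the larger one. By~\eqref{eq:notrap} we have $0\in\WBC$.

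\begin{proposition}\label{prop:wbc}
Almost every $z\in\D$ belongs to $\WBC$.
\end{proposition}

\begin{proof}
Fix $\gamma$ and $A$. We show that for large $m$ and for each choice of $a,i,j$, the set where~\eqref{eq:wbc} fails has area at most $100\pi e^{-bm/2}$, where $b>0$ depends only on $f$, $\gamma$ and $A$. There are at most $qm^2$ choices, so the Borel--Cantelli lemma then finishes the proof. In what follows, all lower bounds required of $m$ depend only on $f$, $\gamma$ and $A$.

Write $c=c_a(0)$ and $\sigma=e^{-2.1\gamma m}$. By~\eqref{eq:notrap}, there is a point $x$ with $|x-c|<e^{-2\gamma m}$ and $\dist(R^{j-i}(x),c)\ge\sigma$. For $i\le k\le j$, define
$$\psi_k(z)=F^{k-i}_{z_i}\big(x-c+c_a(z_i)\big),\qquad\varphi(z)=\dist(\psi_j(z),c_a(z_j)).$$
Then $\varphi(0)\ge\sigma$, and every $z$ at which~\eqref{eq:wbc} fails belongs to
$$E=\{z\in\D:\varphi(z)\le e^{-3\gamma m}\}.$$
If $|g(z)|\le|z|^2/2$, then $|z_i|\le2^{1-2^i}$, and~\eqref{eq:lip} shows that $E$ is empty for large $m$.

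So assume that $g(z)=\lambda z$. The maps $\psi_k$ are then holomorphic on the much larger disk $\{|z|<e^{\Lambda i/2}\}$. On this disk we have $|\lambda^kz|\le e^{-\Lambda k/2}$ for $k\ge i$, so $(\psi_k(z))_k$ is a $\Lambda/3$-pseudo-orbit.

Take $\xi\in E$. Let $\rho$ be the distance from $\xi$ to $\{\varphi\ge\sigma\}$, and let $D=D(\xi,\rho)$. Since $\varphi(0)\ge\sigma$, we have $0<\rho<1$. Moreover, $\varphi<\sigma$ on $D$, and $\varphi=\sigma$ at some point of $\partial D$.

The set $\psi_j(D)$ lies within $\sigma+2Le^{-\Lambda j}$ of $c$, which is interior to $X$. So $\psi_k(\xi)\in X$ for all $k$, and Lemma~\ref{lem:pseudo}(ii) applies with $Z=D$ and the exponent $\min(\gamma,\Lambda/3)$. As $k\ge m/A$, we obtain $\kappa\in(0,\Lambda/(4A))$, depending only on $f$, $\gamma$ and $A$, such that
\begin{equation}\label{eq:inner}
\diam\psi_k(D)\le\tfrac12e^{-3\kappa m}\qquad\text{for }i\le k\le j.
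\end{equation}

\smallskip
\noindent{\bf Claim.} There is $b>0$, depending only on $f$, $\gamma$ and $A$, such that
$$\diam\psi_j\big(D(\xi,\rho e^{bm})\big)\le e^{-\kappa m}.$$

Put $\ell=\lfloor\kappa m/(2\log L)\rfloor$, and for $p\ge0$ put
$$k_p=\min(i+p\ell,j),\qquad D_p=D\big(\xi,\rho\exp(2^{-p}\Lambda i/4)\big).$$
These disks lie in $\{|z|<e^{\Lambda i/2}\}$. We show by induction that $\diam\psi_{k_p}(D_p)\le e^{-\kappa m}$. For $p=0$, the diameter is at most $2Le^{-\Lambda i/2}$, which is small enough. Assume the bound for $p$, and write $k=k_{p+1}$. By~\eqref{eq:lip}, the set $\psi_k(D_p)$ lies within
$$L^\ell\big(e^{-\kappa m}+e^{-\Lambda i/2}\big)\le2e^{-\kappa m/2}$$
of the point $R^{k-k_p}(\psi_{k_p}(\xi))$. Let $\chi$ be a rotation taking $\psi_k(\xi)$ to $0$. Then $|\chi\circ\psi_k|\le1$ on $D_p$, and $|\chi\circ\psi_k|\le e^{-3\kappa m}$ on $D$ by~\eqref{eq:inner}. The radius of $D_{p+1}$ is the geometric mean of those of $D$ and $D_p$. So Hadamard's three circles theorem gives $|\chi\circ\psi_k|\le e^{-3\kappa m/2}$ on $D_{p+1}$, which completes the induction. For $P=\lceil3\log L/\kappa\rceil$ we have $k_P=j$. The claim follows with $b=2^{-P}\Lambda/(4A)$.

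\smallskip
Now let $\chi$ be a rotation taking $c$ to $0$, and let
$$\Phi(z)=\chi(\psi_j(z))-\chi(c_a(\lambda^jz)).$$
By the claim, $\Phi$ is holomorphic on $D(\xi,\rho e^{bm})$, where it satisfies $|\Phi|\le1$ and $\varphi\le|\Phi|\le2\varphi$. Suppose that $E$ occupies a proportion at least $e^{-bm/2}$ of the disk $D(\xi,5\rho)$. Rescale this disk to $\D$ and apply Lemma~\ref{lem:twoconst} with $S=e^{bm}/5$ and $\alpha=e^{-bm/4}$. For large $m$ we have $\omega\ge3/4$, and hence
$$\varphi\le(2e^{-3\gamma m})^{3/4}<\sigma\qquad\text{on }\overline D.$$
This contradicts the choice of $\rho$. Therefore
$$\area(E\cap D(\xi,5\rho))\le25e^{-bm/2}\area(D).$$
By the Vitali covering lemma, there is a disjoint family of such disks $D$, all inside $D(0,2)$, whose five-fold enlargements cover $E$. Thus $\area(E)\le100\pi e^{-bm/2}$.
\end{proof}

\subsection{Degrees of pull-backs}
Given a chain $(V_k)$ over $z$, we call $k$ an {\em $a$-time} if $c_a(z_k)\in V_k$. For chains as in Lemma~\ref{lem:chain}, a large $k$ can be an $a$-time only if $a\in\cA$, because $V_k$ is small and meets $X$. For such chains and large $k$, the map $R_{z_k}:V_k\to V_{k+1}$ is univalent unless $k$ is an $a$-time for some $a$.

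\begin{lemma}\label{lem:count}
Let $z\in\WBC$, let $\gamma>0$ be rational and let $A\ge2$ be an integer. For all large $m$, the following holds for each chain $(V_k)$ over $z$ and each $a\in\cA$. The number of $a$-times $k\in[m/A,m]$ with $\diam V_k\le e^{-4\gamma m}$ is at most $1+2\log L/\gamma$.
\end{lemma}

\begin{proof}
Let $i<j$ be two such times. Then $F^{j-i}_{z_i}(c_a(z_i))$ is within $e^{-4\gamma m}$ of $c_a(z_j)$. Since $c_a(z_i)$ is a critical point, the image of $B(c_a(z_i),e^{-2\gamma m})$ under $R_{z_i}$ has diameter at most $Ce^{-4\gamma m}$, where $C$ depends only on $f$. So its image under $F^{j-i}_{z_i}$ lies within $(CL^{j-i}+1)e^{-4\gamma m}$ of $c_a(z_j)$. By~\eqref{eq:wbc} we get $CL^{j-i}+1\ge e^{\gamma m}$, and hence $j-i\ge\gamma m/(2\log L)$ for large $m$.
\end{proof}

\begin{proposition}\label{prop:degree}
Let $z\in\WBC$ and $\eps>0$. There are $n_1$ and $C$ with the following property. For each $m\ge n_1$ and $x\in X$, every component of the preimage of $B(x,e^{-\eps m})$ under $F^{m-n_1}_{z_{n_1}}$ is simply connected, has diameter at most $1/2$, and is mapped with degree at most $C\sqrt m$.
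\end{proposition}

\begin{proof}
Let $\eps_1$ be the exponent that Lemma~\ref{lem:chain} gives for $\eps$, and let $\eps_2$ be the one it gives for $\eps_1$. Put $H=1+24\log L/\eps_1$, and choose an integer $A\ge2$ with $d^{qH}\le\sqrt A$. Let $(V_k)$ be a chain with $V_m=B(x,e^{-\eps m})$, so that $\diam V_k\le e^{-\eps_1k}$ for large $k$.

We shall show that if $n$ is larger than some $n_1$, independent of $m$ and of the chain, then for each $a\in\cA$ the interval $[n,An)$ contains at most $H$ $a$-times. The point is that $H$ does not depend on $A$. It then follows that each such interval contributes a factor at most $\sqrt A$ to the degree. Since $[n_1,m)$ is covered by $1+\log m/\log A$ of these intervals, the degree is at most $\sqrt{Am}$.

Let $j$ be the last $a$-time in $[n,An)$, and let $i<j$ be another one. Note that $i\ge j/A$. Let $V'_j=B(c_a(z_j),2e^{-\eps_1j})$, and let $(V'_k)_{i\le k\le j}$ be the chain with $V'_k\supset V_k$. The center of $V_j'$ is in $X$, so by Lemma~\ref{lem:chain} the sets $V'_k$ are simply connected and have diameter at most $e^{-\eps_2j/A}$. Apply Lemma~\ref{lem:count} to this chain, with $j$ in place of $m$ and $\gamma=\eps_2/(4A)$. We find that the degree of $F^{j-i}_{z_i}:V'_i\to V'_j$ is bounded in terms of $\eps_2$ and $A$. By Lemma~\ref{lem:blaschke}(i),
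$$V'_i\supset B(c_a(z_i),\kappa\diam V_i),$$
where $\kappa>0$ does not depend on $n$.

On the other hand, $V'_j\subset B(c_a(z_j),e^{-3\eps_1j/4})$. So~\eqref{eq:wbc}, with $j$ in place of $m$ and $\gamma=\eps_1/4$, gives $\kappa\diam V_i<e^{-\eps_1j/2}$. For large $n$ we conclude that
$$\diam V_i\le e^{-\eps_1j/3}$$
for every $a$-time $i\in[n,An)$, including $i=j$. Lemma~\ref{lem:count}, now with $\gamma=\eps_1/12$, shows that there are at most $H$ such times.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:slow}}
As in~\cite[\S3]{LS}, small univalent pull-backs give derivative bounds through the Schwarz lemma.

\begin{lemma}\label{lem:schwarz}
Let $(z,w)$ be free and slow.
\begin{enumerate}
\item[(i)] If $DF^m_z(w)\ne0$ for all $m$, then $\liminf\frac1m\log|DF^m_z(w)|\ge0$.
\item[(ii)] For each neighborhood $U$ of $w$ and each $\eps>0$, we have $F^m_z(U)\supset B(w_m,e^{-\eps m})$ for all large $m$.
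\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eps>0$, and consider the chain with $V_m=B(w_m,e^{-\eps m/2})$ and $w_k\in V_k$. By Lemma~\ref{lem:chain}, $\diam V_k\le e^{-\eps'k}$ for large $k$. The critical points of $R_{z_k}$ are within $Le^{-\Lambda k}$ of $\Crit(R)$, and $(z,w)$ is slow. So there is $n$, independent of $m$, such that $V_k$ contains no critical point of $R_{z_k}$ and has diameter at most $1/2$ for $n\le k\le m$. Let $h:V_m\to V_n$ be the inverse of $F^{m-n}_{z_n}$. By the Schwarz lemma, there is an absolute constant $C$ such that
$$|Dh(w_m)|\le Ce^{\eps m/2},\qquad h\big(B(w_m,e^{-\eps m})\big)\subset B(w_n,Ce^{-\eps m/2}).$$
The first estimate gives (i), as $\eps$ is arbitrary. The second gives (ii), as $F^n_z(U)$ is a neighborhood of $w_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
By Proposition~\ref{prop:wbc}, it is enough to prove the conclusion for every $z\in\WBC$. Fix $\eps>0$ and $a\in\cA$, and let $n_1$ and $C$ be given by Proposition~\ref{prop:degree}. Let $E_m$ be the preimage of $B(c_a(0),e^{-2\eps m})$ under $F^{m-n_1}_{z_{n_1}}$. The components of the preimage of $B(c_a(0),e^{-\eps m})$ are pairwise disjoint. Applying Lemma~\ref{lem:blaschke}(ii) to each of them, with $t=e^{-\eps m}$ and $M=\lceil C\sqrt m\,\rceil$, we obtain for large $m$
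$$\area(E_m)\le C'Me^{-2\eps m/M},$$
where $C'$ is an absolute constant. These bounds are summable in $m$. So for almost every $w$ we have $\dist(w_m,c_a(0))\ge e^{-2\eps m}$ for all large $m$.

A free orbit stays at a definite distance from the critical points in $N$. Letting $\eps\to0$ along a sequence, we see that almost every free point over $z$ is slow. Only countably many $w$ satisfy $DF^m_z(w)=0$ for some $m$, so Lemma~\ref{lem:schwarz}(i) gives the bound on the derivative.
\end{proof}

\section{Slow approach implies absolute continuity}\label{sec:ac}

Here we prove Theorem~\ref{thm:ac} and Corollary~\ref{cor:main}. We call $y$ slow if $(0,y)$ is slow. If $(z,w)$ is asymptotic to $y$, then one of them is slow if and only if the other is.

Fix $z\in\D$. For a rational $\gamma\in(0,\Lambda]$ and $n\ge1$, let $P(\gamma,n)$ be the set of pairs $(x,y)\in\CC\times K$ such that $y$ is slow and the points $x_k=F^{k-n}_{z_n}(x)$ and $y_k=R^{k-n}(y)$ satisfy
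$$\dist(x_k,y_k)\le e^{-\gamma k},\qquad\dist(y_k,\Crit(R))\ge e^{-\gamma k/(4d)}$$
for all $k\ge n$.

\begin{lemma}\label{lem:bilip}
If $n$ is large enough in terms of $\gamma$, then any two pairs $(x,y)$ and $(x',y')$ in $P(\gamma,n)$ satisfy
$$\tfrac18\dist(y,y')\le\dist(x,x')\le8\dist(y,y').$$
\end{lemma}

\begin{proof}
Let $a_k=\dist(x_k,x'_k)$ and $b_k=\dist(y_k,y'_k)$, so that $|a_k-b_k|\le2e^{-\gamma k}$. Let $m\le\infty$ be the first $k\ge n$ with $\max(a_k,b_k)>e^{-\gamma k/2}$.

For $n\le k<m$, the four points $x_k,x_k',y_k,y_k'$ lie within $2e^{-\gamma k/2}$ of $y_k$. On this disk, the derivatives of $R$ and of $R_{z_k}$, read in rotation charts centered at $y_k$ and $y_{k+1}$, differ from $DR(y_k)$ by $O(e^{-\gamma k/2})$. Since critical points have order at most $d$, we also have $|DR(y_k)|\ge ce^{-\gamma k/4}$ with $c>0$ depending only on $R$. Hence
$$a_{k+1}=|DR(y_k)|\big(1+O(e^{-\gamma k/4})\big)a_k,$$
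and likewise for $b_k$. The errors are summable. So for $n$ large and every finite $k\in[n,m]$, the numbers $a_k$ and $b_k$ are within a factor $2$ of $|DR^{k-n}(y)|a_n$ and $|DR^{k-n}(y)|b_n$ respectively.

If $m<\infty$, then $a_m$ and $b_m$ are within a factor $2$ of each other, and the lemma follows. If $m=\infty$, then $a_n$ and $b_n$ are at most $2e^{-\gamma k/2}/|DR^{k-n}(y)|$ for all $k$. By Lemma~\ref{lem:schwarz}(i) for the fiber over $0$, this tends to zero. Thus $a_n=b_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ac}]
(1) Let $(z,w)$ be free. By Lemma~\ref{lem:pseudo}(i), a tail of the sequence $(w_k)$ is exponentially close to an orbit $(y_k)_{k\ge n}$ of $R$ in $X$. Any $y\in R^{-n}(y_n)$ lies in $K$, and $(z,w)$ is asymptotic to it. The converse holds because $K$ is compact, invariant and disjoint from the attracting cycles.

(2) Let $z\in\WBC$. By Lemma~\ref{lem:bilip}, for large $n$ the set $P(\gamma,n)$ is the graph of a bi-Lipschitz bijection between two subsets of $\CC$. This bijection and its inverse preserve null sets. If $(z,w)$ is asymptotic to a slow point $y\in K$, then
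\begin{equation}\label{eq:match}
\big(F^n_z(w),R^n(y)\big)\in P(\gamma,n)
\end{equation}
for some rational $\gamma$ and all large $n$.

Suppose that $Y$ is null. By Theorem~\ref{thm:slow}, for almost every $w\in W_z(Y)$ the point $(z,w)$ is slow, so~\eqref{eq:match} holds with some $y\in Y$. As $R^n(Y)=Y$, these points $w$ lie in a countable union of null sets.

Suppose conversely that $W_z(Y)$ is null. By Theorem~\ref{thm:slow} for the fiber over $0$, almost every $y\in Y$ is slow. By Lemma~\ref{lem:pseudo}(iii) and the surjectivity of $F^{n_0}_z$, there is $w$ such that $(z,w)$ is asymptotic to $y$. Then $w\in W_z(Y)$ and~\eqref{eq:match} holds. As each $F^n_z(W_z(Y))$ is null, these points $y$ lie in a countable union of null sets.
\end{proof}

\begin{lemma}\label{lem:julia}
Let $(z,w)$ be asymptotic to a slow point $y\in K$. Then $(z,w)\in J(f)$ if and only if $y\in J(R)$.
\end{lemma}

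\begin{proof}
Write $J=J(R)$ and $y_n=R^n(y)$. Let $\gamma'$ be the exponent that Lemma~\ref{lem:pseudo} gives for $\gamma=\Lambda/2$. Choose $\eps\in(0,\gamma')$ such that $\dist(w_n,y_n)=o(e^{-\eps n})$.

Suppose that $y\notin J$. Apply Lemma~\ref{lem:schwarz}(ii) to $(0,y)$ and $U=\CC\setminus J$. It gives $\dist(y_n,J)\ge e^{-\eps n}$ for large $n$. So we can fix a large $n$ with $\dist(w_n,J)>e^{-\gamma'n}$, and the same inequality holds for all $(z',w')$ near $(z,w)$. For such points, $w'_m\notin J$ for all $m\ge n$. Otherwise Lemma~\ref{lem:pseudo}(i) would give an orbit of $R$ ending at $w'_m$, and hence lying in $J$, which starts within $e^{-\gamma'n}$ of $w'_n$. By Montel's theorem, $(z,w)\notin J(f)$.

Suppose that $y\in J$, and let $U$ be any neighborhood of $w$. By Lemma~\ref{lem:schwarz}(ii), we can fix a large $n$ with $F^n_z(U)\supset B(y_n,2e^{-\gamma'n})$. Apply Lemma~\ref{lem:pseudo}(iii) to the orbits that start in $J\cap B(y_n,e^{-\gamma'n})$. We get
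$$F^m_z(U)\supset R^{m-n}\big(J\cap B(y_n,e^{-\gamma'n})\big),$$
and the right side equals $J$ for large $m$. So the iterates of $f$ are not equicontinuous at $(z,w)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) Points that are not free lie outside $J(f)$. For $z\in\WBC$, almost every free point over $z$ is asymptotic to a slow point of $K$. So the first assertion follows from Lemma~\ref{lem:julia}. The second follows from Theorem~\ref{thm:ac} with $Y=J(R)$ and Fubini's theorem.

(2) Every limit of empirical measures of $f$ is carried by $\{0\}\times\CC$. The invariant measures on attracting cycles are physical for both maps, and their basins consist of the points that are not free. For any other $\nu$, the basin $Y$ of $\nu$ under $R$ lies in $K$ and satisfies $R^{-1}(Y)=Y$. Asymptotic orbits have the same statistics, so by Theorem~\ref{thm:ac}(1) the basin of $\delta_0\times\nu$ meets the fiber over $z$ in $W_z(Y)$. Now apply Theorem~\ref{thm:ac}(2) to $Y$, and also to the set of points of $K$ that lie in the basin of no physical measure.
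\end{proof}

\appendix

\section{Pull-backs of exponentially small disks}\label{sec:pullback}

We now prove Proposition~\ref{prop:pullback}. Let $L\ge2$ be a Lipschitz constant of $R$, let $q=2d-2$, and let $\ell_c$ be the local degree of $R$ at $c\in\Crit(R)$.

We first recall Przytycki's lemma~\cite{P}. If $r$ is small, $x\in X$, and both $x$ and $R^p(x)$ are within $r$ of the same critical point, where $p\ge1$, then
\begin{equation}\label{eq:prz}
p\ge\frac{\log(1/r)}{2\log L}.
\end{equation}
Indeed, $R^p(B(x,3r))$ has diameter at most $CL^pr^2$ and contains a point within $2r$ of $x$. So $CL^pr^2\ge r$ by~\eqref{eq:notrap}.

\subsection{A piecewise linear model}
By the local normal form at critical points, there are $\rho_1>0$ and $C_1>1$ with the following property. If $c\in\Crit(R)$, $x\in B(c,\rho_1)$, $0<r\le\rho_1$ and $s=r\max(r,\dist(x,c))^{\ell_c-1}$, then
$$R(B(x,4r))\subset B(R(x),C_1s),\qquad\Comp_xR^{-1}\big(B(R(x),s/C_1)\big)\subset B(x,r).$$

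Let $\eps\in(0,1)$ be a parameter, to be fixed at the end. By~\eqref{eq:prz}, we can choose disjoint disks $V_c\subset B(c,\rho_1)$, centered at the critical points, such that an orbit in $X$ needs at least $1/\eps$ steps to return to the same $V_c$. Next choose $u_*>0$ so large that $4e^{-u_*}\le\min(r_X,\rho_1)$, and that for $x\notin\bigcup V_c$ and $r\le e^{-u_*}$,
\begin{gather*}
R(B(x,r))\subset B\big(R(x),e^{\eps}|DR(x)|r\big),\\
\Comp_xR^{-1}\big(B(R(x),e^{-\eps}|DR(x)|r)\big)\subset B(x,r).
\end{gather*}

Let $x_0,\dots,x_n$ be an orbit in $X$, with $n\le m$. For $0\le k<n$ we define an increasing homeomorphism $T_k$ of the real line and a number $e_k$. If $x_k\notin\bigcup V_c$, put
$$T_k(u)=u-\log|DR(x_k)|-\eps,\qquad e_k=2\eps.$$
If $x_k\in V_c$, put $\phi_k=-\log\dist(x_k,c)\in(0,\infty]$ and
$$T_k(u)=u+(\ell_c-1)\min(u,\phi_k)-\log C_1,\qquad e_k=2\log C_1.$$
Then for $u\ge u_*$,
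\begin{gather}
R(B(x_k,e^{-u}))\subset B(x_{k+1},e^{-T_k(u)}),\label{eq:fwd}\\
\Comp_{x_k}R^{-1}\big(B(x_{k+1},e^{-T_k(u)-e_k})\big)\subset B(x_k,e^{-u}).\label{eq:bwd}
\end{gather}
When $x_k\in\bigcup V_c$, the radius on the left of~\eqref{eq:fwd} may be replaced by $4e^{-u}$.

The slopes of $T_k$ lie in $[1,d]$, and $T_k(u)\le du+C_2$ for $u\ge0$, where $C_2>0$ depends only on $R$, $X$ and $\eps$. For $m\ge1/\eps$, the choice of the disks $V_c$ gives
\begin{equation}\label{eq:errors}
\sum_{k<n}(e_k+\eps)\le C_3\eps m,
\end{equation}
where $C_3$ depends only on $R$.

For $U\ge u_*$, define
$$u_n(U)=U,\qquad u_k(U)=\max\big\{u_*,\,T_k^{-1}(u_{k+1}(U))\big\}.$$
These functions of $U$ are continuous, non-decreasing and piecewise linear. By~\eqref{eq:fwd},
\begin{equation}\label{eq:nested}
R\big(B(x_k,e^{-u_k(U)})\big)\subset B(x_{k+1},e^{-u_{k+1}(U)}).
\end{equation}

We call $k<n$ a {\em floor time} for $U$ if $u_k(U)=u_*$, and a {\em $c$-time} for $U$ if $x_k\in V_c$ and $u_k(U)\le\phi_k$. Both properties persist when $U$ decreases. Apart from finitely many values of $U$, we have $u_k'(U)\ge u'_{k+1}(U)/d$ if $k$ is not a floor time, and $u'_k(U)=u'_{k+1}(U)$ if in addition $k$ is not a $c$-time for any $c$.

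Let $h_c(U)$ be the minimum of $u_k(U)$ over the $c$-times $k$ for $U$, or $\infty$ if there are none. It is a non-decreasing function of $U$.

\begin{lemma}\label{lem:last}
The minimum defining $h_c(U)$ is attained at the last $c$-time.
\end{lemma}

\begin{proof}
Suppose that $i<j$ are $c$-times with $u_j>u_i$. Both $x_i$ and $x_j$ are within $e^{-u_i}$ of $c$. By~\eqref{eq:nested} and the sentence following~\eqref{eq:bwd},
$$R^{j-i}(B(x_i,4e^{-u_i}))\subset B(x_j,e^{-u_j})\subset B(x_i,3e^{-u_i}).$$
This contradicts~\eqref{eq:notrap}.
\end{proof}

\subsection{The estimate}

\begin{lemma}\label{lem:model}
For each $\gamma>0$ there is $\theta>0$, independent of $\eps$ and of the orbit, such that $u_k(\gamma m)\ge\theta m$ for all $k$, provided that $m$ is large enough in terms of $\gamma$ and $\eps$.
\end{lemma}

\begin{proof}
For $t>0$ put $M(t)=d^{\,q(1+2\log L/t)}$. Let $\alpha=\gamma/(2q+2)$, and for $0\le p\le q+1$ define
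$$U_p=\Big(\frac\gamma2+p\alpha\Big)m,\qquad\theta_0=1,\qquad\theta_{p+1}=\min\Big\{\theta_p,\frac{\alpha}{4qdM(\theta_p)}\Big\}.$$
The sets $\cS_p=\{c\in\Crit(R):h_c(U_p)<\theta_pm\}$ decrease with $p$, and have at most $q$ elements. So $\cS_p=\cS_{p+1}$ for some $p\le q$. Write $\cS=\cS_p$, $M=M(\theta_p)$ and $I=[U_p,U_{p+1}]$. Then $|I|=\alpha m$, and for all $U\in I$,
$$h_c(U)<\theta_{p+1}m\ \text{ if }c\in\cS,\qquad h_c(U)\ge\theta_pm\ \text{ if }c\notin\cS.$$
By~\eqref{eq:prz}, for $c\notin\cS$ and $U\in I$ there are at most $1+2\log L/\theta_p$ $c$-times.

Let $t(U)$ be the largest $k$ that is either a floor time for $U$ or a $c$-time for $U$ with $c\in\cS$. Put $t(U)=-1$ if there is no such $k$. The function $t$ is non-increasing. Apart from finitely many $U\in I$, we have
\begin{equation}\label{eq:slope}
u'_k(U)\ge1/M\qquad\text{for all }k>t(U).
\end{equation}
We show that $t(U)=-1$ on at least half of $I$.

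For $c\in\cS$, let $I_c$ be the set of $U\in I$ for which $t(U)$ is a $c$-time but not a floor time. It is a finite union of intervals. On $I_c$ we have $h_c(U)=u_{t(U)}(U)$ by Lemma~\ref{lem:last}, so $h'_c\ge1/(dM)$ almost everywhere there. Since $h_c$ is monotone on $I$ with values in $[0,\theta_{p+1}m]$,
$$|I_c|\le dM\theta_{p+1}m\le\frac{\alpha m}{4q}.$$

Let $I_*$ be the set of $U\in I$ for which $t(U)$ is a floor time, and put $C_4=d(u_*+2)+C_2$. Suppose that $U,U'\in I_*$ and $U'-U\ge MC_4$. Write $t=t(U)$ and $t'=t(U')$, so that $t'\le t$. By~\eqref{eq:slope} on $[U,U']$, we have $u_{t+1}(U')\ge C_4\ge T_t(u_*+2)$, and so $u_t(U')\ge u_*+2$. Hence $t'<t$, and~\eqref{eq:nested} for $U'$ gives
$$R^{t-t'}\big(B(x_{t'},e^{-u_*})\big)\subset B(x_t,e^{-u_*-2}).$$
By~\eqref{eq:notrap}, $\dist(x_t,x_{t'})\ge e^{-u_*}/2$. Thus every $MC_4$-separated subset of $I_*$ yields an $e^{-u_*}/2$-separated subset of $\CC$ with the same cardinality. It follows that $|I_*|$ is bounded in terms of $\gamma$ and $\eps$, and so $|I_*|\le\alpha m/4$ for large $m$.

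Consequently $t(U)=-1$ on a subset of $I$ of length at least $\alpha m/2$. By~\eqref{eq:slope}, for every $k$,
$$u_k(\gamma m)\ge u_k(U_{p+1})\ge\frac{\alpha m}{2M}.$$
We may take $\theta=\alpha/(2M(\theta_q))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pullback}]
Let $\theta$ be as in Lemma~\ref{lem:model}, and fix $\eps$ with $C_3\eps\le\theta/2$. Write $u_k=u_k(\gamma m)$ and
$$v_k=u_k-\sum_{j=k}^{n-1}(e_j+\eps).$$
By~\eqref{eq:errors}, $v_k\ge\theta m/2>u_*$ for large $m$. In particular there are no floor times, so $T_k(u_k)=u_{k+1}$. Since the slopes of $T_k$ are at least $1$,
$$T_k(v_k)+e_k\le v_{k+1}-\eps.$$
By~\eqref{eq:bwd}, the proposition holds with $r_k=e^{-v_k}$, $\tau=e^\eps$ and $\gamma'=\theta/2$.
\end{proof}

\section{Skew products of the projective plane}\label{sec:plane}

A polynomial map $f(z,w)=(p(z),Q(z,w))$ is a {\em regular skew product} if $p$ and $Q$ have the same degree $d\ge2$ and $Q$ contains the monomial $w^d$. It extends holomorphically to $\mathbb{P}^2$. To a periodic point $\zeta\in\CC$ of $p$, of period $s$, there corresponds a projective line invariant under $f^s$. This is the closure of $\{z=\zeta\}$ if $\zeta$ is finite, and the line at infinity if $\zeta=\infty$. Let $R^\zeta$ be the restriction of $f^s$ to that line.

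\begin{theoalph}\label{thm:plane}
Let $f$ be a regular skew product, and suppose that almost every point of $\CC$ is attracted to an attracting cycle of $p$. Then the Julia set of $f$ in $\mathbb{P}^2$ has zero volume if and only if $J(R^\zeta)$ has zero area for every attracting periodic point $\zeta\in\CC$ of $p$.
\end{theoalph}

\begin{proof}
Let $\zeta$ be an attracting periodic point of $p$, of period $s$. Use the coordinates $(z-\zeta,w)$ if $\zeta$ is finite, and $(1/z,w/z)$ if $\zeta=\infty$. Over a small invariant disk, $f^s$ becomes an attracting skew product whose fiber maps are polynomials of degree $d^s$, with $R=R^\zeta$.

The section $\D\times\{\infty\}$ corresponds to the superattracting fixed point $[z:w:1]=[0:1:0]$ of $f$, and the points that it attracts lie outside the Julia set in both models. Every other orbit stays in a compact subset of $\D\times\C$, near which the two metrics are comparable. So the two Julia sets agree in $\D\times\C$, and Corollary~\ref{cor:main}(1) applies. By hypothesis, almost every point of $\mathbb{P}^2$ eventually enters one of these finitely many regions. The theorem follows, since the Julia set is completely invariant and preimages of null sets are null.
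\end{proof}

For example, let $|\lambda|<1$ and $a,b,c\in\C$. The Julia set of
$$f(z,w)=(z^2+\lambda z,\ w^2+az^2+bz+c)$$
has zero volume in $\mathbb{P}^2$ if and only if the Julia sets of $w^2+a$ and $w^2+c$ both have zero area.

\end{document}
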